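\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_{(p)}}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\let\geq=\geqslant
\let\leq=\leqslant

\begin{document}

\title[Integral Hodge classes on products of elliptic curves]{The integral Hodge conjecture for products of elliptic curves with cubefree isogenies}
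\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral Hodge conjecture, in every codimension, for a product of complex elliptic curves in which any two isogenous factors without complex multiplication are linked by an isogeny of cubefree degree. In fact the integral Hodge classes are spanned by classes of abelian subvarieties. For an arbitrary product of elliptic curves the same holds after inverting the primes whose cube divides the least degree of an isogeny between two such factors. In contrast with the rational case, the ring of integral Hodge classes can require generators of arbitrarily high degree. The proof rests on a description, valid in every characteristic, of the polynomials with prescribed multiplicities along a rational normal curve and at finitely many of its points.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
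Let $X=E_1\times\cdots\times E_n$ be a product of complex elliptic curves. It is classical that the algebra of rational Hodge classes on~$X$ is generated by divisors; see \cite{Imai} and \cite{Gordon}, \S~3. This paper is about the integral Hodge conjecture for~$X$, that is, the question whether every Hodge class in $H^*(X,\Z)$ is the class of a cycle with integer coefficients.

For abelian varieties in general the integral Hodge conjecture is false, by a theorem of Engel, de Gaay Fortman and Schreieder~\cite{EGFS}. Beckmann and de Gaay Fortman~\cite{BGF} proved it for one-cycles on products of Jacobians, and in particular on~$X$. In intermediate codimension the classical argument does not apply, because its first step is to replace $X$ by an isogenous variety. (For a related question about isogenies and integral Hodge classes on abelian fourfolds, see \cite{Problems}, Problem~32.)

Our main result, Theorem~\ref{main-thm}, is that the integral Hodge conjecture holds for~$X$ in all codimensions if any two isogenous factors without complex multiplication are linked by an isogeny of cubefree degree. There is no restriction on the number of factors. More precisely, the integral Hodge classes are then spanned by classes of abelian subvarieties. The theorem is proved one prime at a time, so for an arbitrary product it confines a possible failure to the primes whose cube divides a minimal isogeny degree. At those primes we treat a further family of cases, in Corollary~\ref{cyclic-cor}, but we do not settle the question in general.

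Divisors do not suffice for this. Let $E$ be a curve without complex multiplication, let $C_1,\ldots,C_{2m}$ be distinct subgroups of prime order~$p$, and let $X=\prod E/C_i$. The $C_i$ are points of a projective line over~$\F_p$. Interpolation at these points produces an abelian subvariety of~$X$ of codimension~$m$, and one K\"unneth component of its class is not a polynomial in integral Hodge classes of lower degree. See Proposition~\ref{generators-prop}.

The idea of the proof is to show that these classes, together with the divisors, account for everything. For a family of isogenous curves without complex multiplication, the groups $H^1(E_i,\Zp)$ are lattices in one plane, and Hodge classes are multilinear invariants of~$\SL_2$. Under our hypothesis the lattices are equal or adjacent to a single lattice, so they determine points on a projective line. The power of~$p$ by which an invariant may be divided is governed by its order of vanishing at this configuration of points. This leads to a problem about polynomials in characteristic~$p$ that vanish along a rational normal curve, which we solve in Section~\ref{curve-sec}. The determinants that occur there, and the method of induction, go back to the work of Castravet and Tevelev~\cite{CT} on Cox rings; see Remark~\ref{CT-rem}. In Section~\ref{star-sec} we deduce generators for the ring of integral invariants, and in Section~\ref{hodge-sec} we realize them by abelian subvarieties.

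\section{Polynomials vanishing along a rational normal curve}
\label{curve-sec}

\subsection{}
In this section $k$ is an algebraically closed field of any characteristic, and $a_1,\ldots,a_N$ are distinct elements of~$k$. For $f\in k[z_1,\ldots,z_N]$ and $v\in k^N$, let $\deg_v(f)$ be the degree in~$s$ of $f(z+sv)$. If $f$ is homogeneous of degree~$d$, then $\deg_v(f)\leq\ell$ if and only if $f$ vanishes to order at least $d-\ell$ at~$v$.

For $c\geq 1$ and $t\in k\setminus\{a_1,\ldots,a_N\}$ put
$$
U_c:=\bigl\{\bigl(g(a_1),\ldots,g(a_N)\bigr)\bigm| g\in k[T],\ \deg(g)<c\bigr\}\, ,\qquad
v_t:=\Bigl(\frac{1}{t-a_1},\ldots,\frac{1}{t-a_N}\Bigr)\, .
$$
Given $d\in\Z$, $\ell\geq 0$ and $\lambda\in\Z_{\geq 0}^N$, we denote by $\PP_c(d,\ell,\lambda)$ the space of homogeneous polynomials~$f$ of degree~$d$ that are invariant under translation by~$U_c$ and satisfy
$$
\deg_{z_i}(f)\leq\lambda_i\quad\text{for all~$i$,}\qquad \deg_{v_t}(f)\leq\ell\quad\text{for all~$t$.}
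$$
As $k$ is infinite, the last condition then also holds when $t$ is an indeterminate. We write $|\lambda|=\sum\lambda_i$.

For a subset $I\subset\{1,\ldots,N\}$ of cardinality $2e+c-1$, with $e\geq 0$, define
$$
H^c_I:=\det\bigl(1,\ a_i,\ \ldots,\ a_i^{e+c-2},\ z_i,\ z_ia_i,\ \ldots,\ z_ia_i^{e-1}\bigr)_{i\in I}\, .
$$
By Laplace expansion this is a sum of squarefree monomials of degree~$e$, whose coefficients are, up to sign, products of two Vandermonde determinants. In particular $H^c_I\neq 0$. For $e=0$ it is a nonzero constant.

\begin{lem}\label{exchange-lem}
Let $I$ have cardinality $2e+c-1$.

\textup{(i)} The polynomial $H^c_I$ is invariant under translation by~$U_c$, and $\deg_{v_t}(H^c_I)\leq 1$.

\textup{(ii)} Let $b\notin I$, and let $J\subset I$ have cardinality $e+1$. Then $H^c_I$ is a linear combination of the polynomials $H^c_{(I\cup\{b\})\setminus\{i\}}$ with $i\in J$.
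\end{lem}

\begin{proof}
(i) Translation by~$U_c$ changes the last $e$ columns by combinations of the other columns. For $0\leq h<e$, the column $\bigl(a_i^h/(t-a_i)\bigr)_i$ is congruent to $t^hv_t$ modulo the first $e+c-1$ columns. So, after column operations, translation by $sv_t$ adds $s$ times a matrix of rank at most~$1$.

(ii) Put $K=I\cup\{b\}$ and form the matrix with the same columns and with rows indexed by~$K$. The vector of its signed maximal minors is orthogonal to each column. Hence
$$
\sum_{i\in K}\pm\, g(a_i)\cdot H^c_{K\setminus\{i\}}=0
$$
whenever $\deg(g)\leq e+c-2$. Take $g=\prod_{i\in I\setminus J}(T-a_i)$.
\end{proof}

\begin{defi}
A product $H^c_{I_1}\cdots H^c_{I_h}$ is \emph{$\lambda$-admissible} if each index~$i$ lies in at most $\lambda_i$ of the sets $I_1,\ldots,I_h$. We call $h$ its \emph{length}. The list of sets is part of the data, and constant factors are counted.
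\end{defi}

By Lemma~\ref{exchange-lem}(i), a $\lambda$-admissible product of degree~$d$ and length at most~$\ell$ lies in $\PP_c(d,\ell,\lambda)$. We shall show that these products span. This requires three lemmas.

\begin{lem}\label{padding-lem}
Assume that $c\geq 2$, that $\lambda_i\leq\ell$ for all~$i$, and that $|\lambda|-2d\geq(c-1)\ell$. Then every $\lambda$-admissible product of degree~$d$ and length at most~$\ell$ is a linear combination of $\lambda$-admissible products of degree~$d$ and length exactly~$\ell$.
\end{lem}

\begin{proof}
It suffices to increase a length $h<\ell$ by one. Let $\sigma_i\geq 0$ be $\lambda_i$ minus the number of sets in the product that contain~$i$, and let $S=\{i\mid\sigma_i>0\}$. Then
$$
\sum_i\sigma_i=|\lambda|-2d-(c-1)h\geq(c-1)(\ell-h)\, .
$$
If $\# S\geq c-1$, we append the constant factor $H^c_I$ for some $I\subset S$ of cardinality $c-1$.

Suppose that $\# S\leq c-2$. Then $\sigma_b>\ell-h\geq 1$ for some~$b$. Since $\lambda_b\leq\ell$, the index~$b$ lies in fewer than $h$ of the sets, so there is a factor $H^c_I$ with $b\notin I$. As $\# I=2e+c-1$, we can choose $J\subset I\setminus S$ of cardinality $e+1$. Rewrite this factor using Lemma~\ref{exchange-lem}(ii). Each product that we obtain is $\lambda$-admissible, and for it the set~$S$ is replaced by $S\cup\{i\}$ for some $i\in J$. Repeating this, we reach the case $\# S\geq c-1$.
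\end{proof}

\begin{lem}\label{bound-lem}
Let $d>0$ and $\ell>0$. If $|\lambda|-2d<(c-1)\ell$ then $\PP_c(d,\ell,\lambda)=\PP_c(d,\ell-1,\lambda)$.
\end{lem}

\begin{proof}
Let $f\in\PP_c(d,\ell,\lambda)$, let $t$ be an indeterminate, and let $G\in k(t)[z]$ be the coefficient of~$s^\ell$ in $f(z+sv_t)$. Assuming that $G\neq 0$, we have to show that $|\lambda|\geq(c-1)\ell+2d$.

The polynomial~$G$ is homogeneous of degree $j:=d-\ell$, and it is the term of lowest degree in $f(v_t+z)$. It is invariant under translation by~$U_c$ and by multiples of~$v_t$. It is also invariant under translation by multiples of the derivative~$v_t'$. Indeed, the power series $f(v_{t+\epsilon}+z)$ lies in the ideal $(z_1,\ldots,z_N)^j$, so its part of total degree~$j$ in $(\epsilon,z)$ does not involve~$\epsilon$; and this part is $G(z+\epsilon v_t')$.

Put $\pi=\prod(T-a_i)$. Since $f$ is not constant we have $N>c$. For a polynomial $h(T)$ of degree $<N-c$ consider the linear form
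$$
\langle h,z\rangle:=\sum_i\frac{h(a_i)}{\pi'(a_i)}\, z_i\, .
$$
By Lagrange interpolation these are exactly the linear forms that vanish on~$U_c$, and $\langle h,v_t\rangle=h(t)/\pi(t)$. Such a form, with $h\in k(t)[T]$, vanishes on both $v_t$ and~$v_t'$ if and only if $(T-t)^2$ divides~$h$. Therefore $G=\Gamma(\eta_0,\eta_1,\ldots)$, where $\Gamma$ is a nonzero form of degree~$j$ over~$k(t)$ and
$$
\eta_\nu=\bigl\langle(T-t)^2\,T^\nu,z\bigr\rangle\, ,\qquad 0\leq\nu<N-c-2\, .
$$

On the affine $t$-line, the coefficients of~$G$ have poles only at the points~$a_i$, of order at most~$\lambda_i$. The forms $\eta_\nu$ are regular and linearly independent at every point of this line, so the coefficients of~$\Gamma$ have the same property.

Now consider $t=\infty$. The polynomial~$f$ is a polynomial in the forms $\langle T^\nu,z\rangle$ with $\nu<N-c$, and each $\langle T^\nu,v_t\rangle$ vanishes at infinity to order at least $c+1$. So the coefficients of~$G$ vanish there to order at least $(c+1)\ell$. The forms $t^{-2}\eta_\nu$ are regular and independent at infinity. Hence the coefficients of~$\Gamma$ vanish there to order at least $(c+1)\ell+2j$. Counting the zeros and poles of a nonzero coefficient, we find $|\lambda|\geq(c+1)\ell+2j=(c-1)\ell+2d$.
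\end{proof}

The last lemma allows us to pass from $c$ to $c+1$. Let $\phi\colon k^N\to k^{N-1}$ be the surjective linear map given by
$$
\phi(\zeta):=\Bigl(\frac{\zeta_i-\zeta_1}{a_i-a_1}\Bigr)_{i=2,\ldots,N}\, .
$$

\begin{lem}\label{shift-lem}
\textup{(i)} Assume that $\lambda_1\leq\ell$, and put $\lambda'=(\ell-\lambda_1,\lambda_2,\ldots,\lambda_N)$. Let $f\in\PP_c(d,\ell,\lambda)$, and let $\bar f\in k[z_2,\ldots,z_N]$ be the coefficient of $z_1^{\lambda_1}$ in~$f$. Then
$$
\bar f\circ\phi\in\PP_{c+1}(d-\lambda_1,\ell,\lambda')\, .
$$

\textup{(ii)} Let $I$ have cardinality $2e+c$. If $1\in I$, then $H^{c+1}_I$ is a nonzero multiple of $H^c_{I\setminus\{1\}}\circ\phi$. If $1\notin I$, then $H^{c+1}_I=\pm\, g\circ\phi$, where $g$ is the coefficient of~$z_1$ in $H^c_{I\cup\{1\}}$.
\end{lem}

\begin{proof}
(i) For $v\in k^N$ write $\bar v=(v_2,\ldots,v_N)$. The coefficient of $z_1^{\lambda_1}$ in $f(z+sv)$ is $\bar f(\bar z+s\bar v)$. Now $\phi$ maps $U_{c+1}$ into $\bar U_c$, and $\phi(v_t)=\bar v_t/(t-a_1)$. This gives all the required conditions, except for the bound on the degree in~$\zeta_1$.

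That degree equals $\deg_w(\bar f)$, where $w=\bigl(1/(a_1-a_i)\bigr)_{i\geq 2}$. We have $\epsilon\, v_{a_1+\epsilon}=\bigl(1,\epsilon\, w(\epsilon)\bigr)$, where $w(\epsilon)$ is a power series with $w(0)=w$. Hence
$$
f\bigl(z_1+s,\ \bar z+s\epsilon\, w(\epsilon)\bigr)
$$
has degree at most~$\ell$ in~$s$. The first argument contributes at most $\lambda_1$ factors~$s$, and every other factor~$s$ comes with a factor~$\epsilon$. So for $\mu\geq 0$ the coefficient of $s^{\lambda_1+\mu}\epsilon^\mu$ is the coefficient of $s^\mu$ in $\bar f(\bar z+sw)$. It vanishes for $\mu>\ell-\lambda_1$, as required.

(ii) Translating all $a_i$ by the same constant changes neither $\phi$ nor the determinants, so we may assume that $a_1=0$. Both sides are invariant under translation of~$\zeta$ by~$U_1$, so we may also assume that $\zeta_1=0$. Then $\phi(\zeta)=\bar z$ means that $\zeta_i=a_iz_i$ for $i\geq 2$.

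If $1\in I$, the first row of the matrix defining $H^{c+1}_I(\zeta)$ is $(1,0,\ldots,0)$. Expanding along it we get $\bigl(\prod_{i\in I\setminus\{1\}}a_i\bigr)\cdot H^c_{I\setminus\{1\}}(\bar z)$. If $1\notin I$, expanding $H^c_{I\cup\{1\}}$ along its first row gives
$$
g=\pm\det\bigl(1,\ \ldots,\ a_i^{e+c-1},\ z_ia_i,\ \ldots,\ z_ia_i^e\bigr)_{i\in I}=\pm\, H^{c+1}_I(\zeta)\, .\qedhere
$$
\end{proof}

\begin{thm}\label{span-thm}
The space $\PP_c(d,\ell,\lambda)$ is spanned by the $\lambda$-admissible products of degree~$d$ and length at most~$\ell$.
\end{thm}

\begin{proof}
We argue by induction on~$d$, for all~$c$ at once, and for fixed~$d$ by induction on $\ell+|\lambda|$. The case $d\leq 0$ is clear, so let $d>0$.

At $t=a_i$ the vector $(t-a_i)v_t$ specializes to the $i$th basis vector. So every element of $\PP_c(d,\ell,\lambda)$ has degree at most~$\ell$ in~$z_i$, and by induction we may assume that $\lambda_i\leq\ell$ for all~$i$. If $\lambda=0$ the space is zero. After renumbering we may therefore assume that $\lambda_1>0$. By Lemma~\ref{bound-lem} and induction, we may further assume that $|\lambda|-2d\geq(c-1)\ell$.

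Let $f\in\PP_c(d,\ell,\lambda)$, and use the notation of Lemma~\ref{shift-lem}. We have $\lambda_i'\leq\ell$ for all~$i$, and
$$
|\lambda'|-2(d-\lambda_1)=|\lambda|-2d+\ell\geq c\,\ell\, .
$$
By the induction on~$d$ and Lemma~\ref{padding-lem}, the polynomial $\bar f\circ\phi$ is a linear combination of $\lambda'$-admissible products
$$
\Pi'=H^{c+1}_{I_1}\cdots H^{c+1}_{I_\ell}
$$
of degree $d-\lambda_1$. In such a product at most $\ell-\lambda_1$ of the sets contain~$1$. Using Lemma~\ref{exchange-lem}(ii) with $b=1$, we can arrange that exactly $\ell-\lambda_1$ of them do.

Let $J_\nu$ be the symmetric difference of $I_\nu$ and~$\{1\}$, and put $\Pi=H^c_{J_1}\cdots H^c_{J_\ell}$. Exactly $\lambda_1$ of the sets~$J_\nu$ contain~$1$, so $\Pi$ is $\lambda$-admissible of degree~$d$. By Lemma~\ref{shift-lem}(ii), $\bar\Pi\circ\phi$ is a nonzero multiple of~$\Pi'$. As $\phi$ is surjective, we can subtract from~$f$ a combination of such products~$\Pi$ so as to achieve $\bar f=0$. Then $f$ has degree less than $\lambda_1$ in~$z_1$, and the induction on $\ell+|\lambda|$ finishes the proof.
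\end{proof}

\begin{rem}\label{CT-rem}
For $N\geq c+2$, the points $v_t$ trace out a rational normal curve in the projective space of $k^N/U_c$, which passes through the images of the $N$ basis vectors. Thus $\PP_c(d,\ell,\lambda)$ consists of the forms of degree~$d$ with multiplicity at least $d-\ell$ along this curve and at least $d-\lambda_i$ at the $i$th point. Without the condition along the curve, one is describing the Cox ring of the blow-up at these points. Generators for it were found by Castravet and Tevelev~\cite{CT}, and Lemma~\ref{shift-lem} is a version of their restriction to an exceptional divisor. Without the conditions at the points, one is describing the symbolic powers of the ideal of the curve; for these see Conca~\cite{Conca}. We need both kinds of conditions together, in characteristic~$p$.
\end{rem}

\section{Integral invariants of a star of lattices}
\label{star-sec}

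\subsection{}\label{star-setup}
Fix a prime~$p$ and a power $q=p^r$ with $r\geq 1$. Let $V=\Q x\oplus\Q y$ and $L=\Zp x\oplus\Zp y$. Let $A\subset\Zp^2$ be a set of vectors whose reductions modulo~$p$ are nonzero and define distinct points of $\mathbb{P}^1(\F_p)$. For $a=(a',a'')\in A$ put
$$
L_a:=L+\Zp\cdot q^{-1}(a'y-a''x)\, .
$$
We consider a finite family of lattices $L_i\subset V$, each of which is either~$L$ or one of the~$L_a$. Repetitions are allowed. We call such a family a \emph{star of radius~$r$}. If $L_i\neq L$, we write $a_i$ for the element of~$A$ with $L_i=L_{a_i}$.

Denote by $x_i$, $y_i$ the copies of $x$, $y$ with index~$i$, and consider the rings
$$
R_0:=\Sym\Bigl(\bigoplus_i L\Bigr)\ \subset\ R:=\Sym\Bigl(\bigoplus_i L_i\Bigr)\ \subset\ \Q[x_i,y_i]\, .
$$
They are multigraded by the degrees in the pairs $(x_i,y_i)$. Let $R_0^\inv$ and $R^\inv$ be the subrings of elements that are invariant under $\SL(V)$. We put $[ij]:=x_iy_j-y_ix_j$, and $u_i:=a_i'y_i-a_i''x_i$ if $L_i\neq L$.

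Call a set of indices~$I$ \emph{transverse} if the lattices $L_i$ with $i\in I$ are distinct and different from~$L$. Let $I$ be transverse of cardinality $2m>0$. Let $B_h\subset\Zp[S,T]$ be the module of forms of degree~$h$, and define
$$
\psi_i\colon B_{m-1}\oplus B_{m-1}\to\Zp x_i\oplus\Zp y_i\, ,\qquad (P,Q)\mapsto P(a_i)\,x_i+Q(a_i)\,y_i\, .
$$
If $b_1,\ldots,b_{2m}$ is a basis of the source, we put
$$
F_I:=\det\bigl(\psi_i(b_\nu)\bigr)_{i\in I,\ 1\leq\nu\leq 2m}\, .
$$
Up to a unit this does not depend on the basis.

\begin{lem}\label{F-lem}
\textup{(i)} The polynomial $F_I$ lies in $R_0^\inv$, is linear in each pair $(x_i,y_i)$ with $i\in I$, and is nonzero modulo~$p$.

\textup{(ii)} The basis can be chosen such that $\psi_i(b_\nu)\in\Zp\cdot u_i$ for all $i\in I$ and all $\nu\leq m-1$. Hence $F_I$ lies in the $(m-1)$st power of the ideal of~$R_0$ generated by the~$u_i$, and $q^{1-m}F_I\in R^\inv$.
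\end{lem}

\begin{proof}
(i) Use the monomial basis. An element $g\in\SL(V)$ multiplies the matrix by $g\otimes 1_m$, which has determinant~$1$. The coefficients of~$F_I$ in the Laplace expansion are products of two homogeneous Vandermonde determinants in the~$a_i$, and these are units.

(ii) The map $B_{m-1}\oplus B_{m-1}\to B_m$ given by $(P,Q)\mapsto SP+TQ$ is surjective. Its kernel is therefore a direct summand of rank $m-1$. It consists of the pairs $(-TG,SG)$ with $G\in B_{m-2}$, and $\psi_i(-TG,SG)=G(a_i)\,u_i$.
\end{proof}

\subsection{}\label{reduced-setup}
We first consider the star with indices $0,1,\ldots,N$ in which $L_0=L$ and $L_1,\ldots,L_N$ are the lattices~$L_a$, each taken once. Let $\ug=(u_1,\ldots,u_N)\subset R_0$. Fix a multidegree $(\lambda_0,\lambda)$, with $\lambda\in\Z^N_{\geq 0}$. Give $F_I$ the weight $m-1$ if $\# I=2m$, and give the brackets $[0i]$ the weight~$0$. Let $W_j$ be the $\Zp$-span of the products of these polynomials that have multidegree $(\lambda_0,\lambda)$ and total weight at least~$j$. By Lemma~\ref{F-lem} we have $W_j\subset\ug^j$.

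\begin{prop}\label{modp-prop}
In the situation of \textup{\ref{reduced-setup}}, let $F\in R_0^\inv$ have multidegree $(\lambda_0,\lambda)$. If $F\in\ug^j+pR_0$ then $F\in W_j+pR_0$.
\end{prop}

\begin{proof}
We reduce modulo~$p$ and extend scalars to $k=\bar{\F}_p$. It suffices to show that $F$, which we may assume to be nonzero over~$k$, is then a $k$-linear combination of the products that span~$W_j$. We view $F$ as a function of the vectors $(x_i,y_i)\in k^2$. It is invariant under $\SL_2(k)$, because invariance under elementary matrices is a polynomial identity over~$\Zp$. Apply a suitable element of $\SL_2(k)$ to these vectors and to the~$a_i$, and rescale the~$a_i$. This changes the $u_i$ and the $F_I$ only by nonzero constants, and it allows us to assume that $a_i'=1$ for all~$i$. We now write $a_i$ for~$a_i''$, so that we are in the setting of Section~\ref{curve-sec}.

Define
$$
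f(z):=F\bigl((0,1),(1,z_1),\ldots,(1,z_N)\bigr)\, .
$$
An invariant of the given multidegree is determined by this restriction, since $\SL_2(k)$ is transitive on nonzero vectors. Invariance under triangular matrices shows that $f$ is invariant under~$U_1$ and homogeneous of degree $d=(|\lambda|-\lambda_0)/2$.

By assumption $F$ vanishes to order at least~$j$ at every point where $(x_i,y_i)$ is proportional to $(1,a_i)$ for all $i\geq 1$; the vector $(x_0,y_0)$ is arbitrary. The unimodular map $(x,y)\mapsto(tx-y,x)$ sends $(1,t)$ to $(0,1)$ and $(1,a_i)$ to a multiple of $\bigl(1,1/(t-a_i)\bigr)$. So $f$ vanishes to order at least~$j$ at every~$v_t$. In other words, $j\leq d$ and $f\in\PP_1(d,d-j,\lambda)$.

By Theorem~\ref{span-thm}, $f$ is a combination of $\lambda$-admissible products $H^1_{I_1}\cdots H^1_{I_h}$ of degree~$d$ with $h\leq d-j$. We may assume that the sets are nonempty. For such a product let $\sigma_i$ be $\lambda_i$ minus the number of sets that contain~$i$. Then $\sum\sigma_i=|\lambda|-2d=\lambda_0$. The invariant
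$$
F_{I_1}\cdots F_{I_h}\cdot\prod_{i=1}^N\,[0i]^{\sigma_i}
$$
therefore has multidegree $(\lambda_0,\lambda)$. Its weight is $d-h\geq j$, and its restriction is a nonzero multiple of $H^1_{I_1}\cdots H^1_{I_h}$. This proves the proposition.
\end{proof}

\begin{thm}\label{invariants-thm}
For every star of lattices, the $\Zp$-algebra $R^\inv$ is generated by the following elements:
\begin{itemize}
\item[(a)] the brackets $[ij]$;
\item[(b)] the elements $q^{-1}[ij]$, where $L_i=L_j\neq L$;
\item[(c)] the elements $q^{1-m}F_I$, where $I$ is transverse of cardinality~$2m$.
\end{itemize}
\end{thm}

\begin{proof}
First suppose that the lattices are distinct. Adding indices in which the degree is zero, we may assume that we are in the situation of~\ref{reduced-setup}. We work in a fixed multidegree. Let $D_j$ be the part of $R_0^\inv\cap\ug^j$ of this multidegree. It is a saturated submodule of~$R_0$, because $R_0/\ug^j$ has no torsion. Proposition~\ref{modp-prop} thus gives $D_j=W_j+pD_j$, and so $D_j=W_j$ by Nakayama's lemma.

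Next we claim that the inclusion
\begin{equation}\label{gr-map}
D_j/D_{j+1}\hookrightarrow\ug^j/\ug^{j+1}
\end{equation}
has torsion-free cokernel. Indeed, if $G\in D_j$ lies in $\ug^{j+1}+pR_0$, then by Proposition~\ref{modp-prop} it lies in $W_{j+1}+pR_0$, and hence in $D_{j+1}+pD_j$. So \eqref{gr-map} remains injective modulo~$p$.

For $i\geq 1$, complete $u_i$ to a basis $(w_i,u_i)$ of the $i$th copy of~$L$, and grade polynomials by their total degree in the~$u_i$. A polynomial lies in~$R$ if and only if, for each~$j$, its component of degree~$j$ lies in $q^{-j}R_0$. In particular $q^{-j}D_j\subset R^\inv$. Let $F\in R^\inv$ have the given multidegree, and let $F_j$ be its lowest nonzero component. Then $q^jF_j$ defines an element of $\ug^j/\ug^{j+1}$, a nonzero multiple of which is in the image of~\eqref{gr-map}. By the claim, $q^jF_j$ is the lowest component of some $G\in D_j$. So $F-q^{-j}G\in R^\inv$ has no components of degree $\leq j$. Continuing in this way we find
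$$
F\in\sum_j\, q^{-j}D_j=\sum_j\, q^{-j}W_j\, .
$$
The right-hand side lies in the algebra generated by the elements (a) and~(c).

In general we use induction on the number of indices, and then on the total degree. Suppose that $L_i=L_{i'}$ with $i\neq i'$. Let $F\in R^\inv$ be multihomogeneous, of degrees $\lambda_i$ and $\lambda_{i'}$ in these two pairs of variables. Substituting $(x_i,y_i)$ for $(x_{i'},y_{i'})$ gives an invariant for a smaller star. By induction it is a combination of products of generators, in each of which exactly $\lambda_i+\lambda_{i'}$ factors involve the index~$i$. In every product replace $i$ by~$i'$ in $\lambda_{i'}$ of these factors, and subtract the resulting combination from~$F$.

The difference is multihomogeneous and vanishes when the two pairs are equal, hence also when they are proportional. So over~$\Q$ it is divisible by the determinant~$\beta$ of the two copies of a basis of~$L_i$. By Gauss's lemma it equals $\beta F'$ with $F'\in R^\inv$. Up to a unit, $\beta$ is a generator of type (a) or~(b), and $F'$ has smaller degree than~$F$.
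\end{proof}

\section{Hodge classes and abelian subvarieties}
\label{hodge-sec}

\subsection{}
For a complex abelian variety~$X$, let $\Hdg(X)\subset H^*(X,\Z)$ be the ring of Hodge classes, and let $\Ab(X)\subset\Hdg(X)$ be the subgroup spanned by the classes of the abelian subvarieties. We fix a prime~$p$ and indicate localization at~$p$ by a subscript.

From now on $X=E_1\times\cdots\times E_n$ is a product of elliptic curves. For $I\subset\{1,\ldots,n\}$ put
$$
M_I:=\bigotimes_{i\in I}H^1(E_i,\Zp)\ \subset\ H^*(X,\Zp)\, ,
$$
and let $\Hdg(M_I)$ be the submodule of Hodge classes. For disjoint sets $I$ and~$J$ the cup product $M_I\otimes M_J\to M_{I\cup J}$ agrees with the tensor product up to a sign, which will play no role.

\begin{lem}\label{Ab-lem}
\textup{(i)} The group $\Ab(X)$ is a subring of $H^*(X,\Z)$, and it contains the K\"unneth components of its elements.

\textup{(ii)} If $\# I=2$ then $\Hdg(M_I)\subset\Ab(X)_{(p)}$.

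\textup{(iii)} Suppose that $\Hdg(M_I)\subset\Ab(X)_{(p)}$ whenever the curves $E_i$ with $i\in I$ are mutually isogenous. Then $\Hdg(X)_{(p)}=\Ab(X)_{(p)}$.
\end{lem}

\begin{proof}
(i) The map $Y\mapsto H^1(X/Y,\Z)$ is a bijection from the abelian subvarieties of~$X$ to the saturated Hodge substructures of $H^1(X,\Z)$, and $[Y]$ generates the top exterior power of $H^1(X/Y,\Z)$. So $\Ab(X)$ is the sum of the top exterior powers of all Hodge substructures of $H^1(X,\Z)$. This shows that it is stable under products and under pull-back by endomorphisms. It is also stable under push-forward by an endomorphism~$e$, since $e_*[Y]$ is a multiple of $[e(Y)]$.

Let $e_i$ be the endomorphism that replaces the $i$th coordinate by zero. Then $e_i^*$, $\,1-e_i^*-e_{i,*}$ and $e_{i,*}$ are the projectors onto the parts of degree $0$, $1$ and~$2$ in the $i$th factor.

(ii) Every Hodge class in $H^1(E_i,\Z)\otimes H^1(E_j,\Z)$ is a K\"unneth component of the graph of a homomorphism $E_i\to E_j$.

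(iii) By the K\"unneth formula, $\Hdg(X)_{(p)}$ is spanned by the products of elements of some $\Hdg(M_I)$ with point classes of factors outside~$I$. Let $I=I_1\sqcup\cdots\sqcup I_h$ be the partition into isogeny classes. The Hodge group of a product of pairwise non-isogenous elliptic curves is the product of their Hodge groups; see \cite{Imai} or \cite{Gordon}, \S~3. Hence $\Hdg(M_I)$ and $\bigotimes_\nu\Hdg(M_{I_\nu})$ span the same $\Q$-vector space. Both are saturated in~$M_I$, so they are equal.
\end{proof}

The case of complex multiplication is elementary, and it needs no condition on the isogenies.

\begin{lem}\label{CM-lem}
If the curves $E_i$ with $i\in I$ are isogenous and have complex multiplication, then $\Hdg(M_I)\subset\Ab(X)_{(p)}$.
\end{lem}

\begin{proof}
We may assume that $I=\{1,\ldots,2m\}$. Let $K$ be the field of complex multiplication, acting compatibly with the isogenies, and let $\Z[\tau]$ be its ring of integers. The module $H^1(E_i,\Z)$ is invertible over the order $\End(E_i)$. So there is a $K$-linear identification of $H^1(E_i,\Zp)$ with a lattice in~$K$ that has a basis $x_i=1$, $y_i=p^{r_i}\tau$. The induced Hodge structure on~$K$ is the same for all~$i$. Number the curves so that $r_1\leq\cdots\leq r_{2m}$.

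The Hodge classes in $K\otimes_\Q K$ form the ideal generated by $\delta=1\otimes\tau-\tau\otimes 1$. For $i<j$, the elements $p^{r_j}\delta$ and $p^{r_i+r_j}(\tau\otimes 1)\delta$ lie in $M_{\{i,j\}}$. They have the form
\begin{equation}\label{CM-classes}
x_iy_j+\xi\, x_j\qquad\text{and}\qquad y_iy_j+\xi'x_j\, ,\qquad\text{with }\xi,\xi'\in H^1(E_i,\Zp)\, .
\end{equation}
The words of length~$2m$ in the letters $x$ and~$y$ form a basis of~$M_I$. Order them lexicographically, reading from the right, with $y>x$. There are $\binom{2m}{m}$ words in which every final segment has at least as many letters~$y$ as letters~$x$. In such a word we can pair each~$x$ with a later~$y$, and pair the remaining letters~$y$ with each other. The word is therefore the leading term, with coefficient~$1$, of a product of classes~\eqref{CM-classes}.

These products span a direct summand of~$M_I$ of rank~$\binom{2m}{m}$. This is the Hodge number $h^{m,m}$ of~$M_I$, so they span $\Hdg(M_I)$. Now apply Lemma~\ref{Ab-lem}(i) and~(ii).
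\end{proof}

\subsection{}\label{tree}
Suppose next that the curves $E_i$ with $i\in I$ are isogenous to a curve~$E$ without complex multiplication. Put $V=H^1(E,\Q)$; the Hodge group of~$V$ is $\SL(V)$. There are isomorphisms of Hodge structures $H^1(E_i,\Q)\cong V$, unique up to scalars. So each $E_i$ determines a $\Zp$-lattice $L_i\subset V$, up to homothety. We say that the curves \emph{form a star at~$p$} if the scalars and a basis of~$V$ can be chosen so that the $L_i$ are a star in the sense of~\ref{star-setup}.

\begin{prop}\label{star-prop}
If the curves $E_i$ with $i\in I$ form a star at~$p$, then $\Hdg(M_I)\subset\Ab(X)_{(p)}$.
\end{prop}

\begin{proof}
The module $\Hdg(M_I)$ is the part of $R^\inv$ of multidegree $(1,\ldots,1)$. So it is spanned by products of the generators in Theorem~\ref{invariants-thm} whose sets of indices are disjoint. By Lemma~\ref{Ab-lem}(i) and~(ii), it remains to show that $q^{1-m}F_J\in\Ab(X)_{(p)}$ for a transverse set $J\subset I$ of cardinality~$2m$.

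Consider
$$
\psi=\sum_{i\in J}\psi_i\colon\ B_{m-1}\oplus B_{m-1}\to H^1(X,\Q)\, .
$$
The $\Q$-span $H$ of its image is the sum of the images of the maps $V\to\bigoplus_{i\in J}V$ given by $v\mapsto\bigl(P(a_i)v\bigr)_i$, for $P\in B_{m-1}$. So $H$ is a Hodge substructure of $H^1(X,\Q)$. With a basis as in Lemma~\ref{F-lem}(ii), put
$$
\omega:=q^{-1}\psi(b_1)\wedge\cdots\wedge q^{-1}\psi(b_{m-1})\wedge\psi(b_m)\wedge\cdots\wedge\psi(b_{2m})\, .
$$
The K\"unneth component of~$\omega$ in~$M_J$ is $\pm\, q^{1-m}F_J$. This is nonzero, so $\dim(H)=2m$. Each of the $2m$ factors of~$\omega$ lies in $H\cap H^1(X,\Zp)$. Hence $\omega$ is a $\Zp$-multiple of the class of the abelian subvariety that corresponds to $H\cap H^1(X,\Z)$. We conclude by Lemma~\ref{Ab-lem}(i).
\end{proof}

\begin{thm}\label{main-thm}
Let $X$ be a product of complex elliptic curves.

\textup{(i)} Let $p$ be a prime. Suppose that any two isogenous factors of~$X$ without complex multiplication are linked by an isogeny of degree not divisible by~$p^3$. Then $\Hdg(X)_{(p)}=\Ab(X)_{(p)}$.

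\textup{(ii)} Suppose that any two isogenous factors of~$X$ without complex multiplication are linked by an isogeny of cubefree degree. Then every integral Hodge class on~$X$ is a $\Z$-linear combination of classes of abelian subvarieties. In particular, $X$ satisfies the integral Hodge conjecture in every codimension.
\end{thm}

\begin{proof}
Part~(ii) follows by applying~(i) to every prime. For~(i), by Lemmas \ref{Ab-lem} and~\ref{CM-lem} and Proposition~\ref{star-prop}, it is enough to show that any family of factors as in~\ref{tree} forms a star at~$p$.

The homothety classes of $\Zp$-lattices in~$V$ are the vertices of a tree; see \cite{Serre}, II, \S~1. An isogeny of degree~$\delta$ between $E_i$ and~$E_j$ gives an inclusion, between representatives of their vertices, whose index is the $p$-part of~$\delta$. So any two of our vertices are at distance at most~$2$.

We claim that they all lie within distance~$1$ of a single vertex. This is clear if no two are at distance~$2$. Otherwise, let $o$ be the midpoint of two that are. A vertex at distance~$h$ from~$o$ is at distance $h+1$ from at least one of these two, so $h\leq 1$ for each of our vertices. This proves the claim. The neighbours of a vertex $[L]$ are the classes of the lattices~$L_a$ with $q=p$, where $a$ runs over representatives of $\mathbb{P}^1(\F_p)$. So the curves form a star of radius~$1$.
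\end{proof}

Stars of larger radius give the following additional cases.

\begin{cor}\label{cyclic-cor}
Let $E$ be a complex elliptic curve. Let $C_1,\ldots,C_h\subset E$ be finite cyclic subgroups of the same order, with $C_i\cap C_j=0$ for $i\neq j$. Then $\Hdg(X)=\Ab(X)$ for every product~$X$ of copies of $E,\ E/C_1,\ldots,\ E/C_h$.
\end{cor}

\begin{proof}
By Lemmas \ref{Ab-lem} and~\ref{CM-lem} we may assume that $E$ has no complex multiplication. Fix~$p$, let $q$ be the $p$-part of the common order, and let $L=H^1(E,\Zp)$. If $q=1$, all the lattices are equal to~$L$. Otherwise $H^1(E/C_i,\Zp)=qL+\Zp u_i$, where $u_i\in L$ is primitive. The $u_i$ are pairwise independent modulo~$p$, because the $C_i$ intersect trivially. After division by~$q$ these lattices form a star together with~$L$. Apply Proposition~\ref{star-prop} and Lemma~\ref{Ab-lem}(iii).
\end{proof}

Finally we show that the generators of type~(c) cannot be dispensed with.

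\begin{prop}\label{generators-prop}
Let $E$ be an elliptic curve without complex multiplication, let $m\geq 2$, and let $p\geq 2m-1$ be a prime. Let $C_1,\ldots,C_{2m}\subset E$ be distinct subgroups of order~$p$, and put $X=\prod E/C_i$. Then the ring $\Hdg(X)$ is not generated by classes of codimension less than~$m$.
\end{prop}

\begin{proof}
The factors form a star of radius~$1$ at~$p$, in which $I=\{1,\ldots,2m\}$ is transverse. There are no generators of type~(b). So Theorem~\ref{invariants-thm} shows that $\Hdg(M_J)\subset p^{1-h}R_0$ for every $J\subset I$ of cardinality $2h>0$.

Take a product of two Hodge classes of positive codimension. Its K\"unneth component in~$M_I$ is a sum of products of elements of $\Hdg(M_J)$ and $\Hdg(M_{I\setminus J})$, with $J$ and $I\setminus J$ nonempty. It therefore lies in $p^{2-m}R_0$. On the other hand, the class $p^{1-m}F_I\in\Hdg(M_I)$ does not lie in $p^{2-m}R_0$, by Lemma~\ref{F-lem}(i). So even $\Hdg(X)_{(p)}$ is not generated in codimension less than~$m$.
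\end{proof}

\begin{rem}
If $p^3$ divides a minimal isogeny degree, the vertices in the tree need not form a star: the subtree they span may branch at several vertices, or have legs of different lengths. Integrality is then no longer measured by a single order of vanishing, and the proof of Theorem~\ref{invariants-thm} does not apply. We do not know whether $\Hdg(X)=\Ab(X)$, or the integral Hodge conjecture, holds for every product of elliptic curves.
\end{rem}

\end{document}
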